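\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BSR}{\operatorname{BSR}}
\newcommand{\SOS}{\operatorname{SOS}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\title{The growth rate of biquadratic SOS rank\\for a fixed number of columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\BSR(m,n)$ be the largest number of squares needed for an
$m\times n$ biquadratic form that is a sum of squares. For fixed $n$,
its growth rate in $m$ was known only when $n\le3$. For every $n\ge4$
we prove
\[
 \BSR(m,n)\le m\sqrt{\tfrac{n(n+1)}2-2}+O_n(1),
\]
which lowers the leading term of the Barvinok--Pataki bound. We show
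that this coefficient is exact for all $n$ above an absolute constant.
Four columns are exceptional:
\[
 \BSR(m,4)=\frac{8m}3+O(1).
\]
The upper bounds use a fixed-point argument to reduce an arbitrary form
to a small face of the cone of sums of squares. The lower bound
constructs forms with a unique Gram matrix.
\end{abstract}

\section{Introduction and definitions}
Qi, Cui, and Xu bound the maximum sum-of-squares rank $\BSR(m,n)$ from
below by augmented Zarankiewicz numbers~\cite{qcx}. Lebedev proves that
these numbers have density $1/3$, and notes that this gives no upper
bound on the rank~\cite{leb}. A variant due to L\"ofberg and Qi reaches
density $1/2$ on one family~\cite{lq}. The rank itself is the Pythagoras
number of a Segre variety. It is known that
$\BSR(m,2)=m+1$~\cite{bpsv}, and Blekherman, Dunbar, and Zhou prove
$\BSR(m,3)=2m$ for $m\ge3$~\cite{bdz}. For fixed $n\ge4$, the upper
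bounds in~\cite{bdz} are $(n-1)m$ and
$m\sqrt{n(n+1)/2}+O_n(1)$. The second is the rank bound of Barvinok,
Pataki, and Choi--Lam--Reznick~\cite{bar,pat,clr}. For four columns,
Marin proved $\BSR(m,4)\ge\lfloor8m/3\rfloor$; see~\cite{qy}.

The Barvinok--Pataki bound compares the products of the forms in a
shortest representation with the dimension of the space of all
biquadratic forms. On a face of the cone that restricts every row,
linear changes of the $m$ row variables impose about $m^2$ further
conditions on these products. We show that an arbitrary form pays this
cost, even in the interior of the cone. We also show that for large $n$
there is no other cost of this order.

Let $A$ and $B$ be the spaces of real linear forms in the
\emph{rows} $x_1,\dots,x_m$ and the \emph{columns} $y_1,\dots,y_n$. Put
\[
 V=A\otimes B,\quad R=S^2A\otimes S^2B,\quad b=\binom{n+1}2,\quad
 D=\dim R=b\binom{m+1}2,\quad \rho_n=\sqrt{b-2}.
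\]
Let $\pi:S^2V\to R$ be multiplication and $\Sigma\subset R$ the cone of
sums of squares. A \emph{Gram matrix} of $f\in\Sigma$ is a positive
semidefinite $G\in S^2V$ with $\pi(G)=f$. The least rank of a Gram matrix
is $\SOS(f)$, and $\BSR(m,n)$ is its maximum over $\Sigma$. The set
$\{f:\SOS(f)\le r\}$ is closed. For a subspace $U\subset V$ write
$U^2=\pi(S^2U)$.

We fix inner products and identify $R$ with its dual. A functional
$\ell$ on $R$ is \emph{positive} if the form $M_\ell(u,v)=\ell(uv)$ on
$V$ is positive semidefinite. We then write $W=W(\ell)$ for its kernel.
If $\ell(f)=0$, every Gram matrix of $f$ has range in $W$. A positive
$\ell$ is \emph{full} if no nonzero $x\in A$ has $xB\subset W$;
equivalently, $\ell(x^2|y|^2)>0$ for all $x\ne0$. We use one standard
fact twice: if a linear map $\phi(p)$ depends linearly on $p$ and has
maximal rank at $p$, then
\begin{equation}\label{eq:maxrank}
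 \phi(p')\ker\phi(p)\subset\operatorname{im}\phi(p)\quad\text{for all }p'.
\end{equation}

\paragraph{A $3\times3$ example.}
The form
\[
 x_1^2y_3^2+x_2^2y_1^2+x_3^2y_2^2+(x_1y_2-x_2y_3)^2+(x_2y_3-x_3y_1)^2
\]
has three zeros, which exclude the monomials $x_iy_i$ from every
representation. The pairwise products of the other six monomials are
distinct, so the Gram matrix is unique. Thus in every representation the
coefficients of $x_1y_2,x_2y_3,x_3y_1$ sum to zero, although this
condition does not come from a zero. It is the relation underlying
Choi's form~\cite{choi}. Our lower bounds impose many conditions of
this kind while reusing the same zeros.

\subsection{The upper bound and the exact growth rates}
\begin{theorem}[Upper bound]\label{thm:upper}
For every $n\ge4$, one has $\BSR(m,n)\le\rho_nm+O_n(1)$.
\end{theorem}

\begin{theorem}[Exact growth rate]\label{thm:exact}
There is an absolute constant $n_0$ such that, for every $n\ge n_0$,
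\[
 \lim_{m\to\infty}\frac{\BSR(m,n)}m=\sqrt{\frac{n(n+1)}2-2}.
\]
\end{theorem}

\begin{theorem}[Four columns]\label{thm:four}
One has $\BSR(m,4)=8m/3+O(1)$.
\end{theorem}

\subsection{Consequences and methods}
\paragraph{Overview.}
The table lists what is known about the growth rate of $\BSR(m,n)$ in $m$.
\begin{center}
\begin{tabular}{@{}lll@{}}
\textbf{Columns}&\textbf{Earlier work}&\textbf{This paper}\\[2pt]
$n=2,3$&equal to $\sqrt{b-2}$&\\
$n=4$&between $8/3$ and $3$&equal to $8/3$\\
$5\le n<n_0$&at most $\sqrt b$&at most $\sqrt{b-2}$\\
$n\ge n_0$&at most $\sqrt b$&equal to $\sqrt{b-2}$
\end{tabular}
\end{center}

\paragraph{Connection with other lower bounds.}
For fixed $n$, the augmented Zarankiewicz number grows at rate at most
$(n+4)/3$~\cite{leb}, and the second-order number at rate at most
$(n+1)/2$~\cite{lq}. Quadratic persistence~\cite{bssv} gives at most
$1+\sqrt{(n-1)(n-2)/2}$, by~\cite[Proposition 3.2]{bdz}. All three are
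smaller than $\rho_n$ for large $n$, so none of these methods reaches the
true rate.

\paragraph{Methods.}
For the upper bounds we subtract terms $X^2\beta(y)$ from a form until it
reaches a face exposed by a full functional. Linear syzygies of a short
representation let us add such terms back without using new squares.
The syzygies determine which $\beta$ can be restored, and a coincidence
theorem matches these with the ones subtracted. Syzygies also drive the
three-column proof in~\cite{bdz}, there through optimality conditions.
For four columns we add a rank inequality modeled on Koszul
flattenings~\cite{lo}.

Forcing a unique Gram matrix through real zeros is an idea of
Scheiderer~\cite{sch}, developed in~\cite{bssv}. We use essentially one
zero per row, and take the remaining conditions from the example above.
The genericity argument follows the pattern of dimension counts for
quiver representations and dimension expanders~\cite{cb,rei}.

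\paragraph{Organization.}
Sections~\ref{sec:faces} and~\ref{sec:absorb} prove
Theorem~\ref{thm:upper}. Sections~\ref{sec:four} and~\ref{sec:unique}
prove Theorem~\ref{thm:four}, and Section~\ref{sec:lower} proves
Theorem~\ref{thm:exact}. Section~\ref{sec:open} lists open problems.
Appendix~\ref{sec:blocks} verifies the properties of a general block.

\section{Full faces}\label{sec:faces}
We first bound the dimension of a face exposed by a full functional. We
then move an arbitrary form to such a face, continuously in the
parameters of the subtracted terms.

\begin{lemma}\label{lem:face}
If $\ell$ is full, then $\dim W^2\le D-m^2+m/2$.
\end{lemma}
\begin{proof}
For $\beta\in S^2B$, let $L(\beta)$ be the symmetric matrix of
$(x,x')\mapsto\ell(xx'\beta)$, in a basis of $A$ with $L(|y|^2)=I$.
Endomorphisms of $A$ and of $B$ act on $R$ as derivations and map $W^2$
into $WV\subset\ker\ell$. Hence the annihilator of $W^2$ contains
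$X^TL+LX$ for every matrix $X$.

Let $\mathcal A$ be the algebra of matrices commuting with all
$L(\beta)$. It is closed under transposition; let $\mathcal A^+$ and
$\mathcal A^-$ be its symmetric and skew parts. Taking $\beta=|y|^2$
shows that $X^TL+LX=0$ exactly when $X\in\mathcal A^-$. For
$Z\in\mathcal A^+$, the functional $ZL$ sends $uv$ to $M_\ell(u,Zv)$,
so it too kills $WV$. Thus the annihilator of $W^2$ also contains
$Z(L\circ\partial)$ for every $\partial\in\operatorname{End}B$.

\step{Independence of the two families.}
There are finitely many isomorphism types of minimal $L$-invariant
subspaces of $A$, and $L$ is nonzero on each. Choose a basis $Y_j$ of $B$
such that $L(Y_1Y_2)$ is nonzero on each, and put $\partial Y_j=jY_j$.
Suppose that $Z(L\circ\partial)=X^TL+LX$ with $0\ne Z\in\mathcal A^+$.
Compress to a minimal invariant subspace $A'$ inside an eigenspace of
$Z$ with nonzero eigenvalue. After rescaling we obtain
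$L\circ\partial=X'^TL+LX'$ on $A'$.

This says that $1\otimes\partial-X'\otimes1$ is skew for the semidefinite
form $M_\ell$ on $A'\otimes B$. Its generalized eigenspaces with nonzero
real part therefore lie in the kernel of that form. If $x$ belongs to
the sum of the generalized eigenspaces of $X'$ with a given real part,
then one of $xY_1,xY_2$ lies in this kernel. Hence $L(Y_1Y_2)=0$ on $A'$,
a contradiction.

So $W^2$ has codimension at least
$m^2-\dim\mathcal A^-+\dim\mathcal A^+$. The algebra $\mathcal A$ is a
product of $d\times d$ matrix algebras over $\R$, $\mathbb C$, or
$\mathbb H$, with transposition acting as conjugate transposition. Such a
factor contributes $-d$, $0$, or $2d$ to
$\dim\mathcal A^--\dim\mathcal A^+$. In the last case it acts on at least
$4d$ dimensions. The total is at most $m/2$.
\end{proof}

Fix an integer $s$, to be chosen in terms of $n$, and split $[m]$ into
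sets $I_1,\dots,I_s$ of size at most $a=\lceil m/s\rceil$. Let $\Delta$
be the set of positive semidefinite $\beta\in S^2B$ of trace one. Put
$\Theta=\Delta^s$, a compact convex set of dimension $k=s(b-1)$. For
$\theta=(\beta_1,\dots,\beta_s)\in\Theta$ and $X\in A^m$, define
\[
 g_\theta(X)=\sum_{c=1}^s\beta_c\sum_{i\in I_c}X_i^2\in\Sigma.
\]
For $h\in R$, let $h^+$ be the nearest point of $\Sigma$. The
\emph{normal} $h^+-h$ is a positive functional that vanishes at $h^+$.

\begin{lemma}[Subtraction]\label{lem:subtract}
Let $f\in\Sigma$ and $\eta>0$. There is a continuous semialgebraic map
$X:\Theta\to A^m$ such that $h_\theta=f-g_\theta(X(\theta))$ is within
$\eta$ of $\Sigma$ and has a full normal $\ell_\theta$, for every
$\theta$.
\end{lemma}
\begin{proof}
If $f-g_\theta(X)$ is within $1$ of $\Sigma$, integration over the
product of the unit spheres gives $\sum_i|X_i|^2\le\Gamma^2$, where
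$\Gamma$ depends only on $f$. Fix $\lambda>\Gamma$ and minimize
\[
 \sum_i|X_i-\lambda x_i|^2+
 \delta^{-1}\operatorname{dist}(f-g_\theta(X),\Sigma)^2.
\]
The map $g_\theta$ is convex for the order defined by $\Sigma$, and
adding an element of $\Sigma$ cannot increase the distance to $\Sigma$.
So the objective is strictly convex, and its minimizer $X(\theta)$ is
continuous and semialgebraic. Comparison with $X=0$ bounds the distance
by $\lambda\sqrt{m\delta}$, which is at most $\min\{1,\eta\}$ for small
$\delta$. Stationarity gives
\[
 \langle\lambda x_i-X_i,x\rangle=(2/\delta)\,\ell_\theta(xX_i\beta_c)
 \qquad(i\in I_c,\ x\in A).
\]
Since $\lambda>\Gamma$, the vectors $\lambda x_i-X_i$ form a basis. If
$xB\subset W(\ell_\theta)$, then $x$ is orthogonal to all of them, so
$x=0$.
\end{proof}

\section{Absorbing the subtracted terms}\label{sec:absorb}
For tuples $e,e'\in B^{mn}$ put $H(e,e')=\sum_je_je'_j\in S^2B$. If
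$\sum_jq_je_j=0$ and $X\in A$, then
\[
 \sum_j(q_j+Xe_j)^2=\sum_jq_j^2+X^2H(e,e).
\]
Thus a linear syzygy restores one subtracted term at no cost. We need to
choose syzygies continuously, with a common value of $H$ on each set
$I_c$. Throughout this section, $\Omega$ is a compact polyhedron of
dimension at most $k$.

\begin{lemma}\label{lem:select}
Let $\Phi(\omega)$, $\omega\in\Omega$, be a continuous family of linear
maps on a Euclidean space, all with kernel of dimension greater than $k$.
For every $\eta>0$ there is a continuous unit vector $e(\omega)$ with
$|\Phi e|<\eta$ on $\Omega$.
\end{lemma}
\begin{proof}
Triangulate so that $\Phi$ varies by less than
$\varepsilon=\eta/(2k+1)$ on each simplex, and choose kernel vectors at
the vertices. For fixed $\omega$ and $t>0$, the unit vectors with
$|\Phi(\omega)e|<t$ deformation retract onto the unit sphere of a
spectral subspace of $\Phi(\omega)^T\Phi(\omega)$. That sphere has
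dimension at least $k$. We can therefore extend over successive
skeleta, using the barycenter of each simplex as $\omega$. Each of the
$k$ steps increases the error by at most $2\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:syzygies}
Suppose the maps $\Phi(\omega)$ are defined on $B^{mn}$ and have kernels
of dimension at least $2^bd$, where $d=a(b+1)+k+1$. For every $\eta>0$
there are continuous maps $e^1,\dots,e^a:\Omega\to B^{mn}$ and
$\beta:\Omega\to\Delta$ with
\[
 |\Phi e^i|<\eta,\qquad |H(e^i,e^{i'})-\delta_{ii'}\beta|<\eta.
\]
\end{lemma}
\begin{proof}
A quadratic form on a Euclidean space of dimension $2l$ is scalar on
some $l$-dimensional subspace. To see this, pair the eigenvectors above
a median eigenvalue with those below it, and choose in each plane a unit
vector attaining the median. (This device is familiar from quantum error
correction; compare~\cite{klv}.) Applying it $b$ times gives, for each
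$\omega$, a $d$-dimensional subspace $F_\omega\subset\ker\Phi(\omega)$
and $\beta_\omega\in\Delta$ with
$H(e,e')=\langle e,e'\rangle\beta_\omega$ on $F_\omega$.

Triangulate so that $\Phi$ varies by less than $\eta/(k+1)$ on each
closed vertex star. Let $\chi_w$ be the barycentric coordinate of a
vertex $w$, and treat the vertices in order. On the star of $w$,
Lemma~\ref{lem:select} successively gives unit vectors
$e_w^1,\dots,e_w^a\in F_w$ that are nearly orthogonal to one another and
nearly $H$-orthogonal to all $a$ sums
$\sum_{w'<w}\sqrt{\chi_{w'}}\,e^i_{w'}$. Each choice is subject to at
most $a(b+1)$ linear conditions, and its error is as small as we wish.
Take $e^i=\sum_w\sqrt{\chi_w}\,e_w^i$ and $\beta=\sum_w\chi_w\beta_w$.
\end{proof}

Call a continuous map $\vartheta:\Omega\to\Theta$ \emph{essential} if
every continuous map $\Omega\to\Theta$ agrees with it somewhere. By
Brouwer's theorem, the identity of $\Theta$ is essential.

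\begin{lemma}[Absorption]\label{lem:absorb}
Fix $\gamma>b/n$ and an integer $s$ with $2^b(b+1)/s<\gamma n-b$. Let $m$
be large in terms of $n,\gamma,s$, let $r\ge\gamma m$, and let
$f\in\Sigma$. Suppose that for every $\eta>0$ there are $\Omega$, an
essential map $\vartheta$, and continuous maps $X$ and $G$ on $\Omega$
with
\[
 G\succeq0,\qquad\rk G\le r,\qquad|\pi(G)+g_\vartheta(X)-f|\le\eta.
\]
Then $\SOS(f)\le r+k$.
\end{lemma}
\begin{proof}
We may assume $r+k<mn$. Fix $\eta$ and the corresponding data. All
further errors below can be made arbitrarily small. The columns of
$G^{1/2}$ form a continuous tuple $q\in V^{mn}$ with
$\sum_jq_j^2=\pi(G)$. By Lemma~\ref{lem:select}, there are $mn-r-k$
continuous, nearly orthonormal vectors $\nu\in\R^{mn}$ with
$\sum_j\nu_jq_j\approx0$.

For $c=1,\dots,s$ in turn, apply Lemma~\ref{lem:syzygies} to the
conditions $\sum_jq_je_j=0$ and $\sum_j\nu_je_j=0$, for all these $\nu$.
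The first condition lies in $A\otimes S^2B$, of dimension $bm$. The
kernel thus has dimension at least $n(r+k)-bm\ge(\gamma n-b)m$, which
suffices for large $m$. Index the resulting tuples by $I_c$, call the
resulting form $\beta'_c$, and replace $q$ by
$q+\sum_{i\in I_c}X_ie^i$. Up to small errors, this adds
$\beta'_c\sum_{i\in I_c}X_i^2$ to $\sum_jq_j^2$ and preserves the
relations $\sum_j\nu_jq_j=0$.

At some point of $\Omega$ we have $(\beta'_1,\dots,\beta'_s)=\vartheta$.
There, project the final tuple onto the orthogonal complement of the
vectors $\nu$. We obtain a sum of $r+k$ squares within $2\eta$ of $f$.
Such sums form a closed set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $n\ge4$ we have $\rho_n>b/n$. Fix $\gamma$ between these numbers and
$s$ as in Lemma~\ref{lem:absorb}. Let $r$ be the least nonnegative
integer with
\[
 \binom{r+2}2>D-m^2+\frac m2+k,
\]
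so that $r=\rho_nm+O_n(1)$. Given $f$ and $\eta$, take $X$ and $h_\theta$
from Lemma~\ref{lem:subtract}. Let
\[
 Z=\{(\theta,G):G\succeq0,\ \pi(G)=h_\theta^+\},
\]
with projection $\vartheta:Z\to\Theta$. Let $Z_r$ be the subset where
$\rk G\le r$, and put $Z_\partial=\vartheta^{-1}(\partial\Theta)$. These
sets are compact and semialgebraic. It suffices to find a polyhedron in
$Z_r$, of dimension at most $k$, on which $\vartheta$ is essential.

We use cohomology modulo two and two standard facts~\cite{bredon}. A
continuous surjection of compact spaces with acyclic fibers induces
isomorphisms in cohomology (Vietoris--Begle). If all fibers of a
continuous map of locally compact spaces have $H_c^j=0$ for $j\le k$,
then so does its domain (Leray).

The fibers of $\vartheta$ are nonempty and convex, so
$H^k(\Theta,\partial\Theta)\cong H^k(Z,Z_\partial)$. On the part of
$Z\setminus Z_\partial$ where $G$ has a given rank $i>r$, consider the
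map $(\theta,G)\mapsto(\theta,\operatorname{range}G)$. Every range $U$
lies in $W(\ell_\theta)$. By Lemma~\ref{lem:face}, each nonempty fiber is
an open cell of dimension $\binom{i+1}2-\dim U^2>k$. Hence this part has
$H_c^k=0$. Filtering by rank gives
$H_c^k(Z\setminus(Z_r\cup Z_\partial))=0$, so restriction from
$H^k(Z,Z_\partial)$ to $H^k(Z_r,Z_r\cap Z_\partial)$ is injective.

Triangulate the last pair and let $\Omega$ be its $k$-skeleton.
Restriction to the skeleton is injective in degree $k$. Therefore
\[
 \vartheta^*:H^k(\Theta,\partial\Theta)\to
 H^k(\Omega,\Omega\cap Z_\partial)
\]
is nonzero. Identify $\Theta$ with a ball. If a map $\Omega\to\Theta$
never agreed with $\vartheta$, pushing $\vartheta$ radially away from it
would deform $\vartheta$ into $\partial\Theta$, relative to
$\Omega\cap Z_\partial$. This would force $\vartheta^*=0$. So $\vartheta$
is essential, and Lemma~\ref{lem:absorb} gives $\SOS(f)\le r+k$.
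\end{proof}

\section{Four columns}\label{sec:four}
When $n=4$, a suitable linear objective selects Gram matrices of smaller
rank than the dimension count provides. For $t\in A^4$ put
$t_{cd}=t_cy_d-t_dy_c\in V$. For a symmetric form $M$ on $V$, define two
quadratic forms on $A^4$:
\[
 N_M(t)=\sum_{c<d}M(t_{cd},t_{cd}),\qquad
 \Pf_M(t)=M(t_{12},t_{34})+M(t_{13},t_{42})+M(t_{14},t_{23}).
\]
The Pl\"ucker relation gives $\Pf_{M_\ell}=0$ for every $\ell$. Moreover,
$N_M+2\Pf_M$ is the sum of $M(u,u)$ over $u=t_{12}+t_{34}$,
$t_{13}+t_{42}$, and $t_{14}+t_{23}$. Thus
\begin{equation}\label{eq:koszul}
 \rk(N_M+2\Pf_M)\le3\rk M.
\end{equation}

The only obstruction to using this inequality is the following. For a
full $\ell$ and a point $0\ne z\in\R^4$, let $A_z$ be the space of
$x\in A$ such that $xY\in W$ whenever $Y\in B$ vanishes at $z$. A nonzero
element of some $A_z$ is a \emph{hole vector}. For $x\in A_z$ there is a
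point $\xi_x\in\R^m$, linear in $x$, with
\begin{equation}\label{eq:hole}
 \ell(xx'\beta)=x'(\xi_x)\beta(z)\qquad(x'\in A,\ \beta\in S^2B).
\end{equation}
Fullness gives $x(\xi_x)>0$ for $x\ne0$. Since $\ell(wxY)=0$ for
$w\in W$ and $Y\in B$, all of $W$ vanishes at $(\xi_x,z)$.

\begin{lemma}\label{lem:holes}
There is $j=j(k)\ge1$ with the following property. After an arbitrarily
small translation of the family $h_\theta$ in Lemma~\ref{lem:subtract},
its normals are still full, and some subspace $A_0\subset A$ of
codimension at most $j$ contains no hole vector of any of them.
\end{lemma}
\begin{proof}
Fullness persists by compactness. Choose $\mu$ with
$3\binom{\mu+1}2>k+3$. Consider the triples $(\ell,z,A')$ with $\ell$
full, $|z|=1$, and $A'\subset A_z$ of dimension $\mu$. Stratify this
semialgebraic set into manifolds on which $\rk M_\ell$ and $\dim W^2$ are
constant. Along a stratum, every derivative $\dot\ell$ annihilates $W^2$.

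Let $\psi$ restrict a functional to the products $xx'\beta$ with
$x,x'\in A'$ and $\beta(z)=0$. Differentiate $\ell(xx'\beta)=0$ along the
stratum. The terms containing $\dot x$ or $\dot x'$ vanish by
\eqref{eq:hole}, leaving
$\dot\ell(xx'\beta)=x'(\xi_x)\,\partial_{\dot z}\beta(z)$. So the
functionals $\psi(\dot\ell)$ span at most three dimensions. On the other
hand, $W^2$ vanishes to second order at every $(\xi_x,z)$ with $x\in A'$.
The first derivatives in the column variables at these points annihilate
$W^2$, and their images under $\psi$ span $3\binom{\mu+1}2$ dimensions.
Hence the functionals $\ell$ occurring in the stratum form a set of
dimension less than $D-\dim W^2-k$.

A form with normal $\ell$ lies in $W^2-\ell$. Thus the forms whose normal
is full and has some $\dim A_z\ge\mu$ make up a set of dimension less
than $D-k$. A generic translate of the $k$-parameter family avoids it.

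By \eqref{eq:hole}, hole vectors at nonproportional points are orthogonal
for the inner product $\ell(xx'|y|^2)$. So each normal has only finitely
many nonzero spaces $A_z$. All hole vectors of the family therefore lie
in a semialgebraic cone of dimension less than $j=k+\mu$. A generic
subspace of codimension $\min\{j,m\}$ meets this cone only at zero.
\end{proof}

\begin{lemma}\label{lem:objective}
Let $\ell$ be full, with no hole vector in $A_0$. There are a symmetric
form $C$ on $V$ and $\lambda>0$ such that $\lambda N_{M_\ell}+\Pf_C$ is
positive definite on $A_0^4$.
\end{lemma}
\begin{proof}
The form $N_{M_\ell}$ is semidefinite, with null space
$T=\{t\in A_0^4:\text{all }t_{cd}\in W\}$. It suffices to make $\Pf_C$
positive definite on $T$. Regard $t$ as the linear map $B\to A_0$ with
$t(y_c)=t_c$. For $t\in T$ we have $t(Y)Y'-t(Y')Y\in W$ for all $Y,Y'$.

Choose $Y_0$ such that multiplication by $Y_0$, from $A$ to $V/W$, has
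maximal rank. If $xY_0\in W$, then \eqref{eq:maxrank} gives, for each
$Y$, some $x'$ with $xY\equiv x'Y_0\pmod W$. Hence
$\ell(x^2Y^2)=\ell(xY_0\cdot x'Y)=0$, and fullness gives $x=0$.
Consequently $t\mapsto t(Y_0)$ is injective on $T$.

Take for $C$ the product of a skew form $\sigma$ on $A$ with an
elementary skew form on $B$. This realizes $\sigma(t_c,t_d)$ as a
multiple of $\Pf_C(t)$, for any $c\ne d$. If no $\Pf_C$ is positive
definite on $T$, separation of convex cones therefore gives linearly
independent $t^1,\dots,t^l\in T$, with $l\ge1$, such that
$\sum_it^i(Y)\wedge t^i(Y')=0$ for all $Y,Y'$.

Let $X(Y)$ be the matrix with columns $t^i(Y)$. Then $X(Y)X(Y')^T$ is
always symmetric, and $X(Y_0)$ is injective. Taking $Y'=Y_0$ gives
$X(Y)=X(Y_0)S(Y)$ with $S(Y)$ symmetric. Taking general $Y'$ shows that
the matrices $S(Y)$ commute. (Compare the separability criterion
in~\cite{hlvc}.) A common eigenvector gives $t\in T$ of the form
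$t(Y)=Y(z)x$, with $0\ne x\in A_0$ and $Y_0(z)=1$. If $Y(z)=0$, then
$xY=t(Y_0)Y-t(Y)Y_0\in W$. So $x$ is a hole vector, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:four}]
Fix $s$ as in Lemma~\ref{lem:absorb} for $\gamma=8/3>10/4$. Given $f$ and
$\eta$, take $h_\theta$ from Lemma~\ref{lem:subtract} and translate it by
at most $\eta$ as in Lemma~\ref{lem:holes}. The conclusion of
Lemma~\ref{lem:objective} is open in $\ell$ and convex in $(\lambda,C)$,
and it persists when $\lambda$ increases. A partition of unity gives one
$\lambda$ and a continuous $C_\theta$ that work for all $\ell_\theta$.

Let $G_\theta$ minimize
\[
 \tfrac12|\pi(G)-h_\theta|^2+\varepsilon\langle C_\theta,G\rangle
 +\varepsilon^2|G|^2
\]
over $G\succeq0$. The minimizer is unique and continuous in $\theta$. It
is uniformly bounded for $\varepsilon\le1$, since $|\pi(G)|$ is bounded
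below by a multiple of $|G|$ on the semidefinite cone. As
$\varepsilon\to0$, every limit point minimizes $|\pi(G)-h_\theta|$. Thus
$\ell'=\pi(G_\theta)-h_\theta$ tends to $\ell_\theta$ uniformly.

Put $C'=C_\theta+2\varepsilon G_\theta$ and $M=M_{\ell'}+\varepsilon C'$.
The optimality conditions say that $M\succeq0$ and $MG_\theta=0$. For
small $\varepsilon$, the following holds on $A_0^4$:
\[
 N_M+2\Pf_M=N_M+2\varepsilon\Pf_{C'}
 \succeq2\varepsilon(\lambda N_M+\Pf_{C'})\succ0.
\]
By \eqref{eq:koszul}, $\rk M\ge4(m-j)/3$, so
$\rk G_\theta\le8m/3+4j/3$. Also $\pi(G_\theta)+g_\theta(X(\theta))$ is
within $O(\eta)$ of $f$. Apply Lemma~\ref{lem:absorb} with the identity
map of $\Theta$.
\end{proof}

\section{Forms with a unique Gram matrix}\label{sec:unique}
Call a subspace $U\subset V$ \emph{closed} if every Gram matrix of every
sum of squares of elements of $U$ has range in $U$. Imposing a real zero
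on a closed subspace keeps it closed. If $U$ is closed and $\pi$ is
injective on $S^2U$, then the sum of the squares of a basis has SOS rank
$\dim U$. The next lemma extends the example in the introduction.

\begin{lemma}\label{lem:three}
Let $z^1,z^2,z^3$ be pairwise independent points of a three-dimensional
subspace $\Pi\subset\R^n$. Let $p^1,p^2,p^3\in\Pi$ and
$\xi^1,\xi^2,\xi^3\in\R^m$. Then the subspace defined by
\[
 u(\xi^i,z^i)=0\quad(i=1,2,3),\qquad\sum_iu(\xi^i,p^i)=0
\]
is closed.
\end{lemma}
\begin{proof}
The three zeros hold in every representation. Substitute
$\sum_is_i\xi^i$ for the row variables and restrict the column variables
to $\Pi$. Every representation then uses forms in
$\bigoplus_is_i(z^i)^\perp$. For $i\ne i'$, a relation among the products
containing $s_is_{i'}$ is an element of
$\wedge^2((z^i)^\perp\cap(z^{i'})^\perp)=0$, and there is no relation
among those containing $s_i^2$. So the restricted Gram matrix is unique.
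Its range satisfies the fourth equation.
\end{proof}

For subspaces $U'\subset A'\otimes B$ and $U\subset A\otimes B$ on
disjoint sets of rows, the kernel of multiplication on $U'\otimes U$ is
\[
 \Rel(U',U)=(U'\otimes U)\cap(A'\otimes A\otimes\wedge^2B).
\]

\begin{lemma}\label{lem:assemble}
Let $U_1,\dots,U_l$ be closed subspaces on disjoint sets of $a$ rows
each, with $\Rel(U_i,U_{i'})=0$ for $i\ne i'$. Then
$\BSR(la,n)\ge\sum_i\dim U_i-an$.
\end{lemma}
\begin{proof}
Setting all but one set of rows to zero shows that $\bigoplus_iU_i$ is
closed. Let $\xi_c$ be the sum of the $c$th coordinate vectors of the $l$
sets. Impose zeros at the $an$ points $(\xi_c,e_d)$, obtaining a closed
subspace $U$. By hypothesis, an element of $S^2U\cap\ker\pi$ is block
diagonal. It kills the $an$ evaluation vectors, whose components in each
block form a basis. So it is zero.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:four}]
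This bound follows from Marin's, but there is a short direct argument.
For a basis $z^1,z^2,z^3$ of a hyperplane $\Pi\subset\R^4$, apply
Lemma~\ref{lem:three} on three rows, with $\xi^i=e_i$ and $p^i=z^{i+1}$,
indices modulo three. This gives a closed subspace $U$ of dimension
eight. Let $U'$ come from another general hyperplane $\Pi'$.

Fix a row of $U'$. An element of $\Rel(U',U)$ then gives three skew forms
$Q_i$ on $\R^4$ with $Q_i(z^i,\cdot)=0$ and
$\sum_iQ_i(z^{i+1},\cdot)=0$. Evaluating the sum at $z^{i+2}$ gives
$Q_i(z^{i+1},z^{i+2})=0$, so $Q_i$ vanishes on $\Pi$. By symmetry it
vanishes on $\Pi'$. It is thus a multiple of $Y\wedge Y'$, where $Y,Y'$
define the hyperplanes. Since $z^i\notin\Pi'$, the equation
$Q_i(z^i,\cdot)=0$ forces $Q_i=0$. Lemma~\ref{lem:assemble} now gives
$\BSR(3l,4)\ge8l-12$, and $\BSR$ is monotone in $m$.
\end{proof}

\section{The matching lower bound}\label{sec:lower}
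We construct closed subspaces with one zero per row, and prove that two
general ones have no relations. The integer $N\ge10$ below will be a
large absolute constant, and $n$ will be large in terms of $N$. Fix a
rational $\rho\in[\rho_n-1,\rho_n]$ and put $\tau=n-1-\rho$. Our
estimates are uniform in $\rho$, since $\rho=n/\sqrt2+O(1)$. The
inequality $\rho\le\rho_n$ is equivalent to
\begin{equation}\label{eq:budget}
 \binom{n-2}2-\tau(n-1)\le\tau\rho.
\end{equation}

\paragraph{Blocks.}
The \emph{sites} are the edges of the complete graph on $[N]$, and the
\emph{lines} are its triangles, regarded as triples of sites. Each site
lies on $N-2$ lines. Choose $z_1,\dots,z_N\in P=\R^n$, and put
$z^v=z_i-z_j$ for $v=\{i<j\}$. The three points of a line are linearly
dependent. Choose positive integers $a_0,s_0$, divisible by $N\cdot n!$,
with $2(N-2)s_0=\tau a_0$. In this section $A=\bigoplus_vA_v$, where
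$\dim A_v=a_0$, and $a=\dim A$.

For each ordering $(v_1,v_2,v_3)$ of each line, take $s_0$ \emph{links},
making $\tau a$ in all. Each link carries its own $p\in P$ and
$\xi^i\in A_{v_i}^*$. The \emph{block} with these data is the subspace
$U\subset A\otimes B$ defined by
\begin{equation}\label{eq:block}
 u(A_v^*,z^v)=0\ \text{ for each site},\qquad
 u(\xi^1,p)+u(\xi^2,p)+u(\xi^3,z^{v_1})=0\ \text{ for each link}.
\end{equation}
By Lemma~\ref{lem:three}, a general real block is closed. The data range
over an affine space defined over $\R$. We may therefore prove all
genericity statements over $\mathbb C$.

Regard $u\in U$ as a map $P\to A$. For a subspace $J\subset P$, put
\[
 U_J=\{u\in U:u|_J=0\},\qquad
 E_J=\{Q\in A\otimes\wedge^2B:Q(J,\cdot)=0,\
       Q(p,\cdot)\in U\text{ for all }p\}.
\]
Write $pT=\{Q(p,\cdot):Q\in T\}$ for the contraction of a subspace
$T\subset E_J$. Put
\[
 j_+=\lceil n-1-2\tau\rceil,\qquad
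 j_-=\lfloor n-1-2\tau/(1-3/N)\rfloor.
\]

\begin{lemma}\label{lem:blocks}
For a general block and a general $J$ of dimension $j\le j_+$, the
following hold.
\begin{itemize}
\item[(a)] $\dim U_J=(\rho-j)a$, and $E_J=0$ if $j=j_+$.
\item[(b)] If $j\le j_-$, then
$\dim E_J=\bigl(\binom{n-j-1}2-\tau(n-j)\bigr)a$.
\item[(c)] Every subspace $A'\subset A$ of dimension $\alpha a$ satisfies
\[
 \dim\bigl(U_J\cap(A'\otimes B)\bigr)
 \le\Bigl(\alpha-\frac{\alpha(1-\alpha)}{20}\Bigr)(\rho-j)a.
\]
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{sec:blocks}. Fix a general block $U$. For
$j<j_-$ and general $J,p$, the kernel of contraction with $p$ on $E_J$ is
$E_{J+\langle p\rangle}$. Comparing dimensions gives
\begin{equation}\label{eq:onto}
 pE_J=U_{J+\langle p\rangle}.
\end{equation}
Let $e=\dim E_{\langle z\rangle}$ for general $z$. By \eqref{eq:budget},
$e\le\tau\rho a$. The next lemma says that contraction increases the
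relative dimension of every nonzero proper subspace of
$E_{\langle z\rangle}$.

\begin{lemma}\label{lem:contract}
There is an absolute $c>0$ with the following property, for large $N$ and
$n$. Let $z$ be general, and let $T\subset E_{\langle z\rangle}$ be any
subspace, of dimension $te$. Let $\varphi(\rho-2)a$ be the dimension of
$pT$ for general $p$. Then
\[
 \varphi-t\ge c\varphi\quad\text{if }\varphi\le1/2,\qquad
 \varphi-t\ge c(1-t)\quad\text{if }\varphi>1/2.
\]
\end{lemma}
\begin{proof}
Take general $p_1,p_2,\dots$ and put
$J_j=\langle z,p_1,\dots,p_{j-1}\rangle$. For $2\le j\le j_+$, let
$F_j=(p_1T)\cap U_{J_j}$ have dimension $\varphi_j(\rho-j)a$. Thus
$\varphi_2=\varphi$.

\step{The densities $\varphi_j$ decrease.}
Evaluation at $p_{j-1}$ maps $F_{j-1}$ onto a subspace $A'\subset A$, say
of dimension $\alpha a$, with kernel $F_j$. By \eqref{eq:maxrank},
$F_j\subset A'\otimes B$. Lemma~\ref{lem:blocks}(c) gives
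$\alpha-\varphi_j\ge\alpha(1-\alpha)/20$. Since
$\varphi_j(1-\varphi_j)\le\alpha(1-\alpha)+(\alpha-\varphi_j)$, we get
$\alpha-\varphi_j\ge\varphi_j(1-\varphi_j)/40$. The identity
$(\rho-j+1)\varphi_{j-1}=(\rho-j)\varphi_j+\alpha$ now yields
\[
 \varphi_{j-1}-\varphi_j\ge\frac{\varphi_j(1-\varphi_j)}{40n}.
\]
Iterating, there is an absolute $\kappa\in(0,1)$ such that, for
$j\ge n/5$,
\[
 \varphi_j\le(1-\kappa)\varphi\quad\text{if }\varphi\le\tfrac12,\qquad
 1-\varphi_j\ge(1+\kappa)(1-\varphi)\quad\text{if }\varphi>\tfrac12.
\]
In the second case, either $\varphi_j\le1/4$ and the claim is immediate,
or each step multiplies $1-\varphi_i$ by at least $1+1/(160n)$.

\step{Summing along the flag.}
Contraction with $p_{j-1}$ on $T\cap E_{J_{j-1}}$ has kernel
$T\cap E_{J_j}$ and image inside $(p_{j-1}T)\cap U_{J_j}$. By symmetry
among the general points, this last space has the same dimension as
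$F_j$. Put $\lambda_j=(\rho-j)a/e$. Lemma~\ref{lem:blocks}(a) and
\eqref{eq:onto}, respectively, give
\[
 t\le\sum_{j=2}^{j_+}\lambda_j\varphi_j,\qquad
 1-t\ge\sum_{j=2}^{j_-}\lambda_j(1-\varphi_j).
\]
Here $e/a=(1/\sqrt2-1/2+o(1))n^2$, $j_+=(\sqrt2-1+o(1))n$, and
$j_+-j_-=O(n/N)$. So the weights total $1+o(1)$ in the first sum and
$1-O(1/N)-o(1)$ in the second. Those with $n/5\le j\le2n/5$ total more
than $1/3$. For large $N$ and $n$ we obtain $t\le(1-\kappa/4)\varphi$
when $\varphi\le1/2$, and $1-t\ge(1+\kappa/4)(1-\varphi)$ otherwise. Take
$c=\kappa/5$.
\end{proof}

From now on, $z_i$ and $z^v$ denote the points of a \emph{second} block,
chosen generally with respect to $U$. Let
$T_v\subset E_{\langle z^v\rangle}$ be arbitrary subspaces, of dimensions
$t_ve$. For each ordered line define, with $p$ general,
\[
 w(v_1,v_2,v_3)=\frac1{\rho a}
 \dim\bigl(pT_{v_1}+pT_{v_2}+z^{v_1}T_{v_3}\bigr).
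\]
Write $\mathbb E$ for the uniform average over sites or ordered lines.

\begin{lemma}\label{lem:average}
For large $N$ and $n$, one has
$\mathbb E\,w\ge\mathbb E\,t_v+\frac c2\,\mathbb E\,t_v(1-t_v)$.
\end{lemma}
\begin{proof}
Let $\varphi_v$ be as in Lemma~\ref{lem:contract}, and put
$g_v=\varphi_v-t_v$. In both cases of that lemma, $g_v\ge ct_v(1-t_v)$.
It thus suffices to prove
$\mathbb E\,w\ge\mathbb E\,\varphi_v-\frac12\mathbb E\,g_v$. Call a site
\emph{low} if $\varphi_v\le1/2$.

\step{Lines with a low site.}
We always have $w\ge(1-2/\rho)\max\{\varphi_{v_1},\varphi_{v_2}\}$. Over
the six orderings of a line, this maximum averages to
$\bar\varphi+(\varphi_{\max}-\varphi_{\min})/3$, where bars denote
averages on the line. As $\rho\ge6$, the average of $w$ is at least
$\bar\varphi-2\varphi_{\min}/\rho$. A low site $v$ gives
$\varphi_{\min}\le g_v/c\le3\bar g/c$. So the loss is at most $\bar g/4$
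for large $n$.

\step{Lines with no low site.}
For a site $v$ on a line $L$, choose another site $v'$ on $L$. Let
$\varepsilon_{v,L}\,\rho a$ be the codimension in $A$ of
$\{Q(z^{v'},p):Q\in T_v\}$, for general $p$. It does not depend on the
choice of $v'$. The map $u\mapsto(u(z^{v_1}),u(p))$ from $U$ to $A^2$
kills $pT_{v_1}$. It sends $pT_{v_2}$ into the first summand and
$z^{v_1}T_{v_3}$ into the second, with the codimensions just defined.
Therefore
\begin{equation}\label{eq:highline}
 w(v_1,v_2,v_3)\ge
 \varphi_{v_1}-\varepsilon_{v_2,L}-\varepsilon_{v_3,L}.
\end{equation}

Fix $v=\{1,2\}$, and put $z'_i=z_1-z_{i+2}$ for $1\le i\le N-2$. These
points represent the lines through $v$. Take $l=\lfloor n/4\rfloor$
general points $p_1,\dots,p_l$. The map
\[
 E_{\langle z^v\rangle}\to A^{(N-2)l},\qquad
 Q\mapsto\bigl(Q(z'_i,p_d)\bigr)_{i,d}
\]
is onto. Indeed, put $J_i=\langle z^v,z'_1,\dots,z'_i\rangle$. The
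subspace $E_{J_{i-1}}$ has zero coordinates for the indices before $i$.
It contracts onto $U_{J_i}$ by \eqref{eq:onto}, and $U_{J_i}$ evaluates
onto $A^l$ by Lemma~\ref{lem:blocks}(a). The image of $T_v$ thus has
codimension at most $(1-t_v)e$. Since $e\le\tau\rho a$,
\[
 \sum_{L\ni v}\varepsilon_{v,L}\le\tau(1-t_v)/l\le2(1-t_v).
\]
The same holds at every site. If $v$ is not low, the right side is at
most $2g_v/c$. So the losses in \eqref{eq:highline}, on lines with no low
site, contribute at most $4\,\mathbb E\,g_v/(c(N-2))$ to the overall
average. This is at most $\frac14\mathbb E\,g_v$ once $N\ge2+16/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix $N$, and then $n_0$, large enough for the preceding lemmas. Let $U'$
be a block on rows $A'=\bigoplus_vA'_v$, with the points $z^v$ above and
with parameters $(\lambda a_0,\lambda s_0)$ for a large integer
$\lambda$. We show that $\Rel(U',U)=0$ when its links are general.

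By \eqref{eq:block}, an element of $\Rel(U',U)$ is a tuple of linear maps
$Q_v:(A'_v)^*\to E_{\langle z^v\rangle}$ such that every link of $U'$
satisfies
\begin{equation}\label{eq:link}
 Q_{v_1}(\xi^1)(p,\cdot)+Q_{v_2}(\xi^2)(p,\cdot)
 +Q_{v_3}(\xi^3)(z^{v_1},\cdot)=0.
\end{equation}
Let $T_v$ be the image of $Q_v$, and fix its dimension $t_ve$. The tuples
$(T_v)$ form a product of Grassmannians of dimension
$d=e^2\sum_vt_v(1-t_v)$. The corresponding tuples $(Q_v)$ form a variety
of dimension $d+\lambda ae\,\mathbb E\,t_v$.

For fixed $(Q_v)$ and $p$, equation \eqref{eq:link} imposes
$\dim(pT_{v_1}+pT_{v_2}+z^{v_1}T_{v_3})$ independent linear conditions on
$(\xi^1,\xi^2,\xi^3)$. This number equals $w\rho a$ unless $p$ lies in a
proper subvariety depending on $(T_v)$. Choose the points $p$ of the
links generally. Then no tuple $(T_v)$ has more than $d$ exceptional
links. Indeed, the $(d+1)$-tuples of points that are exceptional for a
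common $(T_v)$ have dimension at most $d+(d+1)(n-1)<(d+1)n$.

There are $\lambda\tau a$ links, and $\tau\rho a\ge e$. By
Lemma~\ref{lem:average}, the total number of conditions on the vectors
$\xi^i$ is at least
\[
 \lambda ae\,\mathbb E\,w-d\rho a
 \ge\lambda ae\,\mathbb E\,t_v+
 \Bigl(\frac{c\lambda a_0}{2e}-\rho a\Bigr)d.
\]
For large $\lambda$ this is at least the dimension of the variety of
tuples $(Q_v)$. A nonzero solution can be rescaled, so the vectors
$\xi^i$ admitting one lie in a proper subvariety. There are finitely many
choices of $(t_v)$, and hence $\Rel(U',U)=0$ for general links.

The direct sum of $\lambda$ copies of $U$ is itself a block with
parameters $(\lambda a_0,\lambda s_0)$, and it has no relations with
$U'$. Vanishing of $\Rel$ is an open condition on the data of two blocks.
So any number $l$ of general real blocks with these parameters pairwise
have no relations. Each is closed, has $\lambda a$ rows, and has
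dimension at least $\rho\lambda a$. Lemma~\ref{lem:assemble} gives
\[
 \BSR(l\lambda a,n)\ge\rho\,l\lambda a-\lambda an.
\]
By monotonicity, $\liminf_m\BSR(m,n)/m\ge\rho$. Let $\rho$ tend to
$\rho_n$, and apply Theorem~\ref{thm:upper}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}
The growth rate equals $\rho_n$ for two and three columns and for all
large $n$. For four columns it is smaller, because of the Pl\"ucker
relation. Three questions remain.

\paragraph{Intermediate numbers of columns.}
We have not computed $n_0$, and the proof would give a very large value.
For $5\le n<n_0$ we prove only the upper bound. Is $n=4$ the only
exception? The first test is whether $\BSR(m,5)\sim\sqrt{13}\,m$.

\paragraph{The error term.}
The upper bounds have bounded error, whereas Theorem~\ref{thm:exact}
gives only $o(m)$ from below. Is $\BSR(m,n)=\rho_nm+O_n(1)$ for large
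$n$? For four columns, it remains to find the exact value.

\paragraph{Growing numbers of columns.}
Our constants depend on $n$, so the theorems make no claim when $m$ and
$n$ are comparable. Changes of the column variables should then impose
about $n^2$ further conditions. Does $\sqrt{2(D-m^2-n^2)}$ approximate
$\BSR(m,n)$ to within $o(m+n)$ as both dimensions grow?

\appendix
\section{Properties of a general block}\label{sec:blocks}
We prove Lemma~\ref{lem:blocks}. Parts (a) and (b) are maximal-rank
statements for linear systems, so they are open conditions on the data
and $J$. Where (a) holds, (c) is open as well, since Grassmannians are
projective. It suffices to give one specialization for each part. We work
in $P/J$ and put $n'=n-j$ and $\mu=\tau/(n'-1)$. For large $n$ we have
$1/4\le\mu\le3/5$.

\begin{proof}[Proof of (a)]
Set $\xi^2=\xi^3=0$ in every link, so that the equations split by sites.
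At a site $v$, choose a basis $e_1,\dots,e_{n'-1}$ of
$P/(J+\langle z^v\rangle)$. Of the $\tau a_0$ links with first site $v$,
give $\mu a_0$ the point $p=e_c$, for each $c$. Their vectors $\xi^1$
span a general subspace $X_c\subset A_v^*$. The components of $U_J$ and
$E_J$ at $v$ are
\[
 \bigoplus_cX_c^\perp\otimes e_c^*,\qquad
 \bigoplus_{c<d}(X_c+X_d)^\perp\otimes(e_c^*\wedge e_d^*).
\]
The first has dimension $(\rho-j)a_0$. The second vanishes when
$\mu\ge1/2$, which holds at $j=j_+$.
\end{proof}

\begin{proof}[Proof of (b)]
The site equations leave a space of dimension $\binom{n'-1}2a$, on which
each link imposes $n'$ equations. We show that these are independent. A
dependence assigns to each link a vector $q\in P/J$, such that the sum
over links of
\[
 \xi^1\otimes(p\wedge q)+\xi^2\otimes(p\wedge q)
 +\xi^3\otimes(z^{v_1}\wedge q)
\]
vanishes in
$\bigoplus_vA_v^*\otimes\wedge^2\bigl(P/(J+\langle z^v\rangle)\bigr)$.
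Split each $A_v^*$ into a main part of dimension $(1-3/N)a_0$ and an
auxiliary part of dimension $3a_0/N$. Put every $\xi^1$ in a main part
and every $\xi^2,\xi^3$ in an auxiliary part.

For general data, the main components force
$q\in\langle z^{v_1},p\rangle$ for every link. To see this, use the
specialization in (a). Since $j\le j_-$, we have $2\mu\le1-3/N$, so the
spaces $X_c$ can be taken pairwise disjoint in the main part. Now compare
the coefficients of $e_c\wedge e_d$.

Write $q=\sigma z^{v_1}+\sigma'p$. The auxiliary terms of the link become
$-\sigma\,\xi^2\otimes(z^{v_1}\wedge p)$ and
$\sigma'\xi^3\otimes(z^{v_1}\wedge p)$. At a site $v$ there are
$2\tau a_0$ such tensors, equally divided among the lines through $v$.
These $N-2$ lines have independent directions modulo $z^v$. Distribute
the points $p$ evenly over a basis of a complement to
$\langle z_1,\dots,z_N\rangle$ in $P/J$. For large $n$, each pair
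consisting of a line and a basis vector receives at most
\[
 \left\lceil\frac{2\tau a_0}{(N-2)(n'-N)}\right\rceil\le\frac{3a_0}N
\]
tensors. Their auxiliary vectors can be chosen independent, and then all
the tensors at $v$ are independent. The main and auxiliary conditions at
the various sites are open and nonempty, so they hold together for
general data. Hence $\sigma=\sigma'=0$ for every link.
\end{proof}

\begin{proof}[Proof of (c)]
Choose a basis $e_1,\dots,e_{n'}$ of $P/J$ and set $z_i=ie_1$. For each
ordered line, divide its links equally among the \emph{colors}
$p=e_2,\dots,e_{n'}$. Let $\mathcal E$ be the set of pairs of collinear
sites. Then
\[
 U_J=\bigoplus_{c=2}^{n'}A^{(c)}\otimes e_c^*,
\]
where $A^{(c)}$ is the common kernel of $\mu a$ functionals
$\xi^1+\xi^2$. Each pair in $\mathcal E$ supports equally many of them,
and different colors are chosen independently.

For a set $S$ of sites put $A_S=\bigoplus_{v\in S}A_v$. Specializing each
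functional to its first site shows that, generically,
\begin{equation}\label{eq:coordinate}
 \dim(A^{(c)}\cap A_S)=(1-\mu)\dim A_S\quad\text{for all }S.
\end{equation}
We restrict to this open set. The graph $\mathcal E$ is the Johnson graph
$J(N,2)$, with degree $2N-4$ and second eigenvalue $N-4$. Its normalized
spectral gap is at least $1/2$. Hence a set of sites of density $s$ meets
at least a fraction $\psi(s)=s+s(1-s)/2$ of the pairs in $\mathcal E$.
Note that $0<\psi'\le3/2$ on $[0,1]$.

\step{The codimension of a bad color.}
Fix $A'$ with $0<\alpha<1$; the other cases are immediate. Put
$\delta=\alpha(1-\alpha)$ and $\gamma=\alpha-\delta/18$. Call a color
\emph{bad} if $F=A'\cap A^{(c)}$ has dimension greater than
$(1-\mu)\gamma a$. Impose its functionals on $A'$ one at a time, and call
a functional \emph{idle} if it vanishes on the current subspace. For
$\epsilon\in\mathcal E$, let $\nu_\epsilon$ be the idle fraction on
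$\epsilon$, and let $F_\epsilon$ be the projection of $F$ to
$A_\epsilon$.

Given the earlier functionals, being idle on $\epsilon$ is a linear
condition. Its codimension is the dimension of the projection of the
current subspace to $A_\epsilon$, which is at least $\dim F_\epsilon$.
Stratify the choices by the set of idle functionals and by these
codimensions. Each stratum has codimension at least
\begin{equation}\label{eq:idle}
 \frac{\mu a}{|\mathcal E|}\sum_\epsilon\nu_\epsilon\dim F_\epsilon.
\end{equation}
Exactly $\alpha a-\dim F$ functionals are not idle. For a bad color,
their fraction is at most $(\alpha-(1-\mu)\gamma)/\mu\le\alpha+\delta/6$.

For $0<t<1$, let $S_t$ be the set of sites lying in no pair with
$\nu_\epsilon>t$, and let $s_t$ be its density. By \eqref{eq:coordinate},
\[
 \sum_{\nu_\epsilon>t}\dim F_\epsilon\ge\dim F-\dim(F\cap A_{S_t})
 \ge(1-\mu)a(\gamma-s_t)_+
 \ge\tfrac23(1-\mu)a\bigl(\psi(\gamma)-\psi(s_t)\bigr).
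\]
Every pair meeting $S_t$ has $\nu_\epsilon\le t$. So
$\int_0^1\psi(s_t)\,dt$ is at most the fraction of functionals that are
not idle. Also $\psi(\gamma)\ge\alpha+\delta/2-\delta/12$. Integrating
over $t$ gives
$\sum_\epsilon\nu_\epsilon\dim F_\epsilon\ge(1-\mu)a\delta/6$. Since
$\mu(1-\mu)\ge3/16$, the codimension \eqref{eq:idle} is at least
$\delta a^2/(32|\mathcal E|)$.

\step{Averaging over colors.}
The subspaces $A'$ form a Grassmannian of dimension $\delta a^2$. For
general functionals, therefore, no $A'$ has more than $32|\mathcal E|$
bad colors. Even a bad color satisfies
\[
 \dim F\le\min\{\alpha,1-\mu\}\,a\le(1-\mu)(\alpha+3\delta)a.
\]
The number $|\mathcal E|$ depends only on $N$, and there are
$n'-1\ge n/2$ colors. For large $n$, the sum of $\dim F$ over all colors
is thus at most
\[
 (n'-1)(1-\mu)(\alpha-\delta/20)a=(\alpha-\delta/20)(\rho-j)a.\qedhere
\]
\end{proof}

\end{document}
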